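\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\pname}[1]{\textnormal{\textsc{#1}}}
\newcommand{\HVS}{\pname{$H$-free Vertex Splitting}}
\newcommand{\PVS}{\pname{$\Pi$ Vertex Splitting}}
\newcommand{\cost}{\operatorname{cost}}

\title{A Complexity Dichotomy for Vertex Splitting to $H$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \HVS, the task is to remove all induced copies of a fixed graph $H$
from an input graph by splitting vertices at most $k$ times. We determine
the complexity for every $H$: the problem is polynomial-time solvable if
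$H$ has maximum degree at most one, and NP-complete otherwise. The same
holds for exclusive splits. Hardness was previously known for
$2$-connected graphs, for paths and, under exclusive splits, for stars.
We also prove that splitting to a hereditary class is NP-hard whenever
the class omits some graph and contains all bipartite graphs of
sufficiently large girth.
\end{abstract}

\section{Introduction}

A basic test of our understanding of a graph modification operation is
whether we know, for each fixed graph $H$, how hard it is to make a graph
\emph{$H$-free}, that is, free of induced copies of $H$. The answer is
known for vertex deletion~\cite{LY}, for edge deletion, completion and
editing~\cite{ASS}, for edge contraction~\cite{CS}, and for edge
subdivision~\cite{PS}. It has remained open for vertex splitting.

To \emph{split} a vertex $v$ is to replace it by two nonadjacent vertices
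whose neighbourhoods have union $N(v)$. The split is \emph{exclusive} if
these two neighbourhoods are disjoint. New vertices may be split again.

\medskip\noindent
\HVS: Given a graph $G$ and an integer $k\geq0$, decide whether some
sequence of at most $k$ splits makes $G$ $H$-free.
\medskip

The \emph{exclusive variant} permits only exclusive splits. Replacing the
$H$-free graphs by an arbitrary class $\Pi$ defines \PVS. We consider
\emph{hereditary} classes, those closed under taking induced subgraphs.
A split keeps every edge and adds a vertex, so it may create copies of
$H$ while destroying others. In particular, hardness for an induced
subgraph of $H$ does not obviously carry over to $H$.

\paragraph*{Related work.}
Firbas and Sorge~\cite{FS} asked for which hereditary classes splitting
is tractable. They classified all families of forbidden graphs on at most
three vertices, using the hardness of $H=P_3$ due to Firbas et
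al.~\cite{Cluster}. They proved hardness for every $2$-connected $H$, for
families of $3$-connected graphs of bounded diameter, for families of
$4$-connected graphs, and for the classes of bipartite and of perfect
graphs. They left $P_4$ and the claw open. Abu-Khzam and Thoumi~\cite{AT}
then treated the claw and larger stars under exclusive splits, and Jana,
Roy and Sandeep~\cite{JRS} settled all paths. As
Table~\ref{tab:known} shows, these results leave out most trees, the
connected graphs with both a cycle and a cut vertex, and most
disconnected graphs.

\begin{table}[htbp]
\centering\small
\begin{tabular}{lll}
\toprule
\textbf{Forbidden graph $H$} & \textbf{Complexity} & \textbf{Source}\\
\midrule
maximum degree at most one & polynomial & \cite{FS}\\
$P_3$ & NP-complete & \cite{Cluster}\\
$2$-connected & NP-complete & \cite{FS}\\
$K_{1,d}$ for $d\geq3$, exclusive splits & NP-complete & \cite{AT}\\
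$P_t$ for $t\geq4$ & NP-complete & \cite{JRS}\\
\addlinespace
maximum degree at least two & NP-complete & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Splitting to $H$-free graphs. Here $P_t$ has $t$ vertices and
$K_{1,d}$ has $d$ leaves.}
\label{tab:known}
\end{table}

\paragraph*{Motivation and main result.}
Isolated vertices and isolated edges of an induced subgraph survive every
split. On the other hand, a vertex of degree at least two can be pulled
apart. We show that one such vertex in $H$ already makes the problem hard.

\begin{theorem}\label{thm:main}
Let $H$ be a fixed nonempty graph. If $H$ has maximum degree at most one,
then \HVS\ and its exclusive variant are polynomial-time solvable.
Otherwise both are NP-complete.
\end{theorem}

For graphs containing a cycle we prove a much more general statement,
with no assumption on connectivity or on the number of forbidden graphs.

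\begin{theorem}\label{thm:class}
Let $\Pi$ be a hereditary class other than the class of all graphs.
Suppose that, for some integer $g_0$, every bipartite graph of girth at
least $g_0$ belongs to $\Pi$. Then \PVS\ is NP-hard. This remains true if
splits must be exclusive, if no new vertex may be split again, or both.
\end{theorem}

The theorem applies to every nonempty finite family of forbidden induced
subgraphs that contains no forest. It is not enough to assume that $\Pi$
contains all forests, since splitting to a forest takes polynomial time
(see~\cite{FS}).

Our approach comes from the subdivision dichotomy of Piecyk and
Sandeep~\cite{PS}. Their reductions glue together copies of the pattern,
called frames, and confine any obstruction that survives the modification
to one frame. For patterns with cycles they use sources of large girth
and count shortest cycles. For trees they make the private parts of
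different frames complete to each other. We adapt both arguments.

For Theorem~\ref{thm:class}, the new step is to place the frames on a
hypergraph of large girth for which a positive instance lets us split all
but one vertex of every frame. We can then break every group of
overlapping shortest cycles at once. The hardness gap needed for this is
of the kind used by Lund and Yannakakis~\cite{LuY} for maximum induced
subgraphs, and we obtain large girth from a theorem of Kun~\cite{Kun}.
For forests, mutually complete frames make every new vertex simplicial,
so it can only be a leaf of an induced copy of $H$. This handles all
forests except stars with at most two subdivided edges, which need
separate reductions.

Sections~\ref{sec:prelim} and~\ref{sec:initial} collect the tools and the
polynomial cases. Section~\ref{sec:cycles} treats graphs with a cycle,
Section~\ref{sec:trees} the exceptional trees, and
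Section~\ref{sec:forests} all other forests.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $[t]=\{1,\ldots,t\}$. Forests have
infinite girth. We write $\alpha(G)$ and $\tau(G)$ for the independence
number and the vertex cover number, and $G+G'$ for disjoint union. The
\emph{density} of a subset $X$ of a finite set $V$ is $|X|/|V|$.

A \emph{splitting} of $G$ is a graph $G'$ with a homomorphism
$\pi\colon G'\to G$ that is surjective on vertices and on edges. The
vertices in $\pi^{-1}(v)$ are the \emph{copies} of $v$, and
$\cost(v):=|\pi^{-1}(v)|-1$. We call $v$ \emph{unsplit} if $\cost(v)=0$.
The cost of the splitting is $\sum_v\cost(v)=|V(G')|-|V(G)|$. The
splitting is \emph{exclusive} if $\pi$ is bijective on edges.

A sequence of $k$ (exclusive) splits produces an (exclusive) splitting of
cost $k$. Every such splitting arises in this way, since identifying two
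copies of a vertex undoes one (exclusive) split. Copies of nonadjacent
vertices are nonadjacent. For $X\subseteq V(G)$, the set $\pi^{-1}(X)$
induces a splitting of $G[X]$, which is isomorphic to $G[X]$ if all of
$X$ is unsplit.

Choose one preimage of each vertex and each edge of $G$. The vertices
involved induce a splitting with at most $|V(G)|+2|E(G)|$ vertices, and it
is $H$-free or exclusive if $G'$ is. Thus both variants of \HVS\ belong
to NP.

Call $(G,k)$ \emph{strongly positive} if $G$ has an exclusive $H$-free
splitting of cost at most $k$, and \emph{strongly negative} if it has no
$H$-free splitting of cost at most $k$ at all. We say that $H$ is
\emph{hard} if a polynomial-time reduction from an NP-hard problem sends
yes-instances to strongly positive instances and no-instances to strongly
negative ones. Both variants are then NP-complete. If a reduction
computes a negative budget, it outputs $(H,0)$ instead.

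\begin{proposition}\label{pro:sources}
The following problems are NP-complete.
\begin{enumerate}
\item[(a)] \pname{Vertex Cover} on graphs of girth at least $\ell$, for
each fixed $\ell$~\cite{Poljak}.
\item[(b)] \pname{Independent Set} on cubic graphs~\cite{Mohar}.
\item[(c)] \pname{Edge Dominating Set}, which asks for at most $t$ edges
that together meet every edge, on graphs obtained by subdividing every
edge of a graph once~\cite{HK}.
\item[(d)] Partitioning the vertices of a bipartite graph of maximum
degree three into three-vertex paths~\cite{MT}.
\item[(e)] Partitioning the edges of a tripartite graph into
triangles~\cite{Colbourn}.
\end{enumerate}
\end{proposition}

The next result comes from the proof of the $2$-to-$2$ games theorem. It
holds with any constant below $1-1/\sqrt2$ in place of $1/4$.

\begin{proposition}[\cite{KMS17,DKKMS,KMS23}]\label{pro:gap}
For every fixed $0<\varepsilon<1/4$, it is NP-hard to distinguish
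$n$-vertex graphs $Q$ with $\alpha(Q)\geq n/4$ from those with
$\alpha(Q)\leq\varepsilon n$.
\end{proposition}

The \emph{girth} of a hypergraph is half the girth of its incidence
graph. For a relation $A\subseteq V^h$, let $\Delta(A)$ be the largest
number of occurrences of one element in its tuples. For $\ell\geq3$, the
relation has girth at least $\ell$ if no tuple repeats an entry and the
hypergraph with one hyperedge for each tuple has girth at least $\ell$.
We use Kun's expander relations and his twisted product.

\begin{proposition}[\cite{Kun}]\label{pro:kun}
Fix $h\geq2$, $\ell\geq3$ and $\eta>0$.
\begin{enumerate}
\item There is a constant $M$ such that, for all sufficiently large $N$,
one can construct in time polynomial in $N$ a nonempty relation
$A\subseteq[N]^h$ of girth at least $\ell$ with $\Delta(A)\leq M$ and
\[
 \left|\frac{|A\cap(Y_1\times\cdots\times Y_h)|}{|A|}
       -\prod_{i=1}^h\frac{|Y_i|}{N}\right|\leq\eta
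 \qquad\text{for all }Y_1,\ldots,Y_h\subseteq[N].
\]
\item Given such an $A$ and a relation $B\subseteq V^h$ with
$N>(\Delta(A)\Delta(B))^\ell$, one can compute in polynomial time
permutations $\sigma_{b,i}$ of $[N]$, for $b\in B$ and $i\in[h]$, such
that the relation
\[
 \bigl\{\bigl((b_1,\sigma_{b,1}(a_1)),\ldots,
              (b_h,\sigma_{b,h}(a_h))\bigr):a\in A,\ b\in B\bigr\}
\]
on $V\times[N]$ has girth at least $\ell$.
\end{enumerate}
\end{proposition}

Large girth confines short cycles to a single hyperedge.

\begin{observation}\label{obs:confine}
Let $\mathcal G$ be a hypergraph of girth greater than $\ell\geq3$, and
let $K$ be a graph each of whose edges lies in a hyperedge of
$\mathcal G$. Then each edge of $K$ lies in exactly one hyperedge, and
each cycle of $K$ of length at most $\ell$ lies in one hyperedge.
\end{observation}

\begin{proof}
Two hyperedges share at most one vertex, which gives the first assertion.
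If a cycle uses several hyperedges, cut it into maximal paths lying in
one hyperedge. The ends of these paths and their hyperedges form a closed
walk without backtracking in the incidence graph. Its length is at most
$2\ell$, and it contains a cycle, a contradiction.
\end{proof}

\section{Polynomial cases and initial reductions}\label{sec:initial}

The tractable side of Theorem~\ref{thm:main} is due to Firbas and Sorge.

\begin{observation}[\cite{FS}]\label{obs:poly}
Let $H$ have maximum degree at most one. If $G$ contains an induced $H$,
then so does every splitting of $G$. Hence both variants of \HVS\ are
polynomial-time solvable.
\end{observation}

\begin{proof}
Take one preimage of each edge and each isolated vertex of the copy.
These induce $H$. It therefore suffices to test whether $G$ is $H$-free.
\end{proof}

\begin{lemma}\label{lem:strip}
Let $H=H_0+H_1$, where every component of $H_0$ has at least three
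vertices and $H_1$ has maximum degree at most one. If $H_0$ is hard, then
so is $H$.
\end{lemma}

\begin{proof}
Map $(G,k)$ to $(G+H_1,k)$. If $G'$ is $H_0$-free, then so is $G'+H_1$,
since no component of $H_0$ fits into $H_1$. Conversely, a splitting of
$G+H_1$ is the disjoint union of a splitting of $G$ and one of $H_1$. The
latter contains an induced $H_1$ by Observation~\ref{obs:poly}. If the
union is $H$-free, the former must be $H_0$-free.
\end{proof}

For forests we may also prescribe which vertices can be split. As
in~\cite{ASS,PS}, protection comes from having $k+1$ alternatives. For
$D\subseteq V(G)$, a \emph{$D$-splitting} is one in which every vertex
outside $D$ is unsplit.

\begin{lemma}[Protection lemma]\label{lem:protect}
Let $H$ be a forest whose components have at least three vertices each.
Given $G$, $D$ and $k$, one can construct a graph $\widehat G$ in time
polynomial in $|V(G)|+k$ such that:
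\begin{enumerate}
\item if $G$ has an exclusive $H$-free $D$-splitting of cost at most $k$,
then $(\widehat G,k)$ is strongly positive;
\item if $G$ has no $H$-free $D$-splitting of cost at most $k$, then
$(\widehat G,k)$ is strongly negative.
\end{enumerate}
\end{lemma}

\begin{proof}
Substitute a clique of size $k+1$ for each vertex outside $D$, with every
member inheriting the adjacencies of that vertex.

For (1), make the same substitutions in the given splitting $G'$. This
yields an exclusive splitting of $\widehat G$ of the same cost. No two
vertices of $H$ have equal closed neighbourhoods, so an induced $H$ uses
at most one vertex of each substituted clique. It would therefore already
occur in $G'$.

For (2), consider an $H$-free splitting of $\widehat G$ of cost at most
$k$, and choose an unsplit vertex in each substituted clique. These
vertices and the copies of $D$ induce an $H$-free $D$-splitting of $G$ of
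cost at most $k$.
\end{proof}

\section{Graphs containing a cycle}\label{sec:cycles}

This section proves Theorem~\ref{thm:class}. We begin with the source
problem.

\begin{lemma}\label{lem:hypergraph}
Fix $h\geq2$ and $\ell\geq3$. Given an $h$-uniform hypergraph $\mathcal G$
of girth at least $\ell$ and a positive integer $s\leq|V(\mathcal G)|$,
it is NP-hard to distinguish the following cases:
\begin{enumerate}
\item some set of $s$ vertices meets every hyperedge in at most one
vertex;
\item every set of $s$ vertices contains a hyperedge.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta:=4^{-h}/2$ and $\varepsilon:=\delta/(2h)$, and let $Q$ be an
$n$-vertex instance from Proposition~\ref{pro:gap}. Let $Q_i$ be the
$i$th lexicographic power of $Q$. Its vertex set is $V(Q)^i$, and two
tuples are adjacent if their entries are adjacent in the first coordinate
where they differ.

\begin{claim}\label{clm:clique}
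If $\alpha(Q)\leq\varepsilon n$, then every $X\subseteq V(Q_i)$ of density
greater than $i\varepsilon$ contains a clique of size $2^i$.
\end{claim}

\begin{proof}[Proof of the claim]
The graph $Q_0$ has one vertex, so the case $i=0$ holds. Let $i\geq1$.
Call $v\in V(Q)$ heavy if $\{w:(v,w)\in X\}$ has density greater than
$(i-1)\varepsilon$ in $V(Q_{i-1})$. If at most $\varepsilon n$ vertices
were heavy, $X$ would have density at most $i\varepsilon$. Hence two
heavy vertices are adjacent. Induction gives a clique of size $2^{i-1}$
in $X$ above each of them, and the union of these cliques is a clique.
\end{proof}

Let $V:=V(Q_h)$, and let $B\subseteq V^h$ consist of the tuples with
pairwise adjacent entries. Apply Proposition~\ref{pro:kun} with
$\eta:=\delta^h/2$ and a sufficiently large $N$ that is polynomial in $n$.
Let $\mathcal G$ be the resulting hypergraph on $V\times[N]$, and put
$s:=\lceil2\delta|V|\rceil N$.

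If $I$ is an independent set of $Q$ of size at least $n/4$, then $I^h$ is
independent in $Q_h$ and has density at least $2\delta$. Each hyperedge
projects injectively to a clique of $Q_h$. Thus any $s$ vertices of
$I^h\times[N]$ satisfy (1).

Suppose that $\alpha(Q)\leq\varepsilon n$, and let $X$ be a set of $s$
vertices. Put $X_v:=\{z:(v,z)\in X\}$. As $X$ has density at least
$2\delta$, the vertices $v$ with $|X_v|\geq\delta N$ have density at least
$\delta>h\varepsilon$ in $V$. By Claim~\ref{clm:clique}, they include all
entries of some $b\in B$. The sets $Y_i:=\sigma_{b,i}^{-1}(X_{b_i})$ have
density at least $\delta$, so their product contains at least
$(\delta^h-\eta)|A|>0$ tuples of $A$. Any of these gives a hyperedge
inside $X$.
\end{proof}

\paragraph*{Choosing the frame.}
Call two $g$-cycles of a graph $F$ \emph{linked} if they share an edge.
A \emph{$g$-class} is an equivalence class of the transitive closure of
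this relation. Cycles in different classes are edge-disjoint. Let
$\kappa_g(F)$ be the largest number of cycles in a $g$-class, or $0$ if
$F$ has no $g$-cycle.

\begin{lemma}\label{lem:choice}
Let $\Pi$ be as in Theorem~\ref{thm:class}. There is a graph $H\notin\Pi$
of finite girth $g$ such that $\Pi$ contains every bipartite graph $F$ of
girth at least $g$ with $\kappa_g(F)<\kappa_g(H)$.
\end{lemma}

\begin{proof}
If $\Pi$ contains all bipartite graphs, take any $H\notin\Pi$. Otherwise,
the bipartite graphs outside $\Pi$ all have girth less than $g_0$. Among
them, choose $H$ with the largest girth $g$ and, subject to that, with the
smallest $\kappa_g(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Take $H$ and $g$ from Lemma~\ref{lem:choice}. Let $(\mathcal G,s)$ be an
instance from Lemma~\ref{lem:hypergraph} with $h=|V(H)|$ and $\ell=g+1$.
Form a graph $G$ on $V(\mathcal G)$ by placing a copy of $H$, called a
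\emph{frame}, on each hyperedge. Set $k:=|V(G)|-s$. By
Observation~\ref{obs:confine}, every frame is induced and every cycle of
length at most $g$ lies in one frame. So $G$ has girth at least $g$. Since
frames are edge-disjoint, each $g$-class of $G$ lies in one frame and has
at most $\kappa_g(H)$ cycles.

\emph{Negative instances.}
A splitting of cost at most $k$ leaves at least $s$ vertices unsplit. If
every $s$-set contains a hyperedge, some frame is entirely unsplit. The
splitting then contains an induced $H$ and is not in $\Pi$.

\emph{Positive instances.}
Let $I$ be an $s$-set meeting each frame in at most one vertex. We orient
$G$ so that no arc enters $I$. In each $g$-class, mark one cycle and
choose three consecutive vertices $z,u,w$ on it, taking $z\in I$ if the
cycle meets $I$. Then $u,w\notin I$. Orient these two edges as
$z\to u\to w$. The marked cycles are edge-disjoint, so these choices do
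not conflict. As $I$ is independent, we can orient all other edges
meeting $I$ away from $I$. Orient the rest arbitrarily.

Let $G'$ have a vertex $v^+$ for every $v\in V(G)$, a vertex $v^-$ for
every $v\notin I$, and an edge $x^+y^-$ for every arc $x\to y$. This is a
bipartite exclusive splitting of cost $k$, and no vertex is split twice.

A cycle of $G'$ projects to a closed trail of $G$ of the same length.
Hence $G'$ has girth at least $g$, and its $g$-cycles project to
$g$-cycles. This map on $g$-cycles is injective and sends linked cycles to
linked cycles. No marked cycle is in its image, because $u^-$ is incident
with just one of the preimages of that cycle's edges. Thus every
$g$-class of $G'$ maps injectively to a proper subset of a $g$-class of
$G$. We obtain $\kappa_g(G')<\kappa_g(H)$, and Lemma~\ref{lem:choice}
gives $G'\in\Pi$.
\end{proof}

\begin{corollary}\label{cor:cycle}
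Every graph $H$ containing a cycle is hard.
\end{corollary}

\begin{proof}
All graphs of girth greater than $|V(H)|$ are $H$-free, so the preceding
reduction applies to the class of $H$-free graphs.
\end{proof}

\section{Stars with at most two subdivided edges}\label{sec:trees}

For $0\leq j\leq d$, let $S_{d,j}$ be the tree obtained from $K_{1,d}$ by
subdividing $j$ of its edges once each.

\begin{theorem}\label{thm:spiders}
The tree $S_{d,j}$ is hard for every $d\geq2$ and $j\in\{0,1,2\}$.
\end{theorem}

For $d=2$ these trees are $P_3$, $P_4$ and $P_5$. These cases are
known~\cite{Cluster,JRS}. We include short proofs, based on the same
translation into clique and tree partitions, to obtain hardness in the
form used here.

\begin{lemma}\label{lem:paths}
The paths $P_3$, $P_4$ and $P_5$ are hard.
\end{lemma}

\begin{proof}
In each case the source graph $G$ has $n$ vertices, $m$ edges and no
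isolated vertex, and we output $G$ with a suitable budget.

For $P_3$, use Proposition~\ref{pro:sources}(e) and budget $m-n$. The
disjoint union of the triangles in a partition is an exclusive splitting
with $m$ vertices. Conversely, a $P_3$-free splitting $G'$ is tripartite,
so its components are cliques of size at most three. If it is within
budget, then $m\leq|E(G')|\leq|V(G')|\leq m$. Hence it is exclusive and
all its components are triangles.

For $P_r$ with $r\in\{4,5\}$, let $(G,t)$ be an instance of \pname{Vertex
Cover} if $r=4$ and of \pname{Edge Dominating Set} if $r=5$. By
Proposition~\ref{pro:sources}(a) and~(c), we may assume that $G$ has girth
at least six. Use budget $m-n+t$. Given a solution, assign each edge to a
member of the solution that meets it, with each solution edge assigned to
itself. This partitions $E(G)$ into at most $t$ trees of diameter at most
$r-2$. Their disjoint union is an exclusive $P_r$-free splitting with at
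most $m+t$ vertices.

Conversely, let $G'$ be a $P_r$-free splitting with at most $m+t$ vertices.
Keep one preimage of each edge to obtain a spanning subgraph $G''$. An
$r$-vertex path of $G''$ projects to a trail with at most four edges. By
the girth bound this trail is an induced path, so the original path would
be induced in $G'$. Thus $G''$ has no $r$-vertex path. Its girth is at
least six, so it is a forest. It has $m$ edges and hence at most $t$
components, each of diameter at most $r-2$. In each nontrivial component,
one vertex (if $r=4$) or one edge (if $r=5$) meets all edges. Their
projections solve the source instance.
\end{proof}

For stars we need to split only one vertex, many times. The exclusive
variant was treated in~\cite{AT}. The following reduction covers both
variants.

\begin{lemma}\label{lem:stars}
The star $K_{1,d}$ is hard for every $d\geq3$.
\end{lemma}

\begin{proof}
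Let $(R_0,t_0)$ be a \pname{Vertex Cover} instance with girth at least
$2d$, at least one edge, and $t_0\leq|V(R_0)|$. Obtain $R_1$ by replacing
each edge $xy$ by a path $xe_1e_2e_3e_4y$, and put $t:=t_0+2|E(R_0)|$.
Obtain $R$ from $R_1$ by adding $(d-2)t$ isolated edges. Subdividing an
edge twice raises $\tau$ by exactly one~\cite{Poljak}, so
\begin{equation}\label{eq:cover}
 \tau(R_0)\leq t_0\quad\Longleftrightarrow\quad\tau(R)\leq(d-1)t.
\end{equation}
Let $G$ be the line graph of $R$ with an additional vertex $v$ adjacent to
all others. Apply Lemma~\ref{lem:protect} with $D=\{v\}$ and $k=t-1$.

\emph{Forward direction.}
Extend a cover $C_0$ of $R_0$ of size at most $t_0$ to a cover $C_1$ of
$R_1$. On the path replacing $xy$, add $e_2,e_3$ if $x,y\in C_0$, add
$e_2,e_4$ if only $x\in C_0$, and add $e_1,e_3$ if only $y\in C_0$. Then
$|C_1|\leq t$, and each component of $R_1[C_1]$ has at most $2\leq d-1$
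vertices. Put these components into different members of a list of $t$
groups. Then distribute one end of each added isolated edge among the
groups, keeping their sizes at most $d-1$. Every edge of $R$ now meets
exactly one group.

Split $v$ into $v_1,\ldots,v_t$, where $v_i$ is adjacent to the edges
meeting the $i$th group. This splitting is exclusive. The neighbourhood
of $v_i$ is a union of at most $d-1$ cliques. Now let $rr'\in E(R)$, with
$r$ in the $i$th group. Its neighbourhood is a union of two cliques: the
other edges at $r$ together with $v_i$, and the other edges at $r'$.
Hence the splitting is $K_{1,d}$-free.

\emph{Reverse direction.}
In a $K_{1,d}$-free $D$-splitting within budget, the neighbourhoods of at
most $t$ copies of $v$ cover $E(R)$. None contains a matching of size $d$.
As $R$ has girth at least $2d$, each neighbourhood is the edge set of a
forest. By K\H{o}nig's theorem it is covered by at most $d-1$ vertices.
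Thus $\tau(R)\leq(d-1)t$, and \eqref{eq:cover} applies.
\end{proof}

In the remaining cases, the vertices left unsplit will be the centres of
a packing of stars.

\begin{lemma}\label{lem:legs}
The tree $H=S_{d,j}$ is hard for every $d\geq3$ and $j\in\{1,2\}$.
\end{lemma}

\begin{proof}
Let $R$ be an $n$-vertex graph of maximum degree at most three and girth
at least six, to be specified below. Form $G$ by attaching to each
$x\in V(R)$ exactly $d-3$ pendant vertices and $3-\deg_R(x)$ pendant paths
of length two. Every vertex of $R$ then has degree $d$ in $G$ and exactly
three neighbours that are not leaves. We apply Lemma~\ref{lem:protect}
with $D=V(R)$.

\begin{claim}\label{clm:packing}
If $R$ has $t$ vertex-disjoint subgraphs $K_{1,4-j}$, then $G$ has an
exclusive $H$-free $D$-splitting of cost $n-t$.
\end{claim}

\begin{proof}[Proof of the claim]
Split each vertex of $R$ other than the $t$ centres into copies of degrees
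$1$ and $d-1$. For a leaf of a packed star, give the first copy the edge
to the centre. Only the centres still have degree $d$. Each has at least
$(d-3)+(4-j)=d-j+1$ neighbours of degree one, so none can be the centre of
$S_{d,j}$.
\end{proof}

Consider now any $H$-free $D$-splitting, and let $U$ be the set of unsplit
vertices of $R$. Say that $y\in N_R(x)$ \emph{serves} $x\in U$ if some
copy of $y$ has $x$ as its only neighbour. Let $p_y\leq3$ be the number of
vertices served by $y$. Since $\deg_G(y)\geq3$,
\begin{equation}\label{eq:serve}
 p_y\geq1\ \Rightarrow\ \cost(y)\geq1,
 \qquad p_y\geq2\ \Rightarrow\ \cost(y)\geq2.
\end{equation}

\begin{claim}\label{clm:served}
Every $x\in U$ is served by at least $4-j$ vertices.
\end{claim}

\begin{proof}[Proof of the claim]
Otherwise, $j$ of the three nonleaf neighbours of $x$ in $G$ each have a
copy adjacent both to $x$ and to another vertex. Take these $j$ paths of
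length two, and one edge from $x$ to a copy of each other neighbour. As
$x$ is unsplit and $G$ has girth at least six, the chosen vertices project
injectively onto an induced $S_{d,j}$ of $G$. They therefore induce
$S_{d,j}$ in the splitting, a contradiction.
\end{proof}

\emph{Case $j=1$.}
Let $(R_0,t)$ be an instance of \pname{Independent Set} on a cubic graph.
Let $R$ be obtained by subdividing each edge once, and put $k:=n-t$. An
independent set of size $t$ gives $t$ disjoint subgraphs $K_{1,3}$, so
Claim~\ref{clm:packing} applies. Conversely, take an $H$-free
$D$-splitting within budget. By Claim~\ref{clm:served}, $U\subseteq V(R_0)$
and each $x\in U$ is served by all its neighbours in $R$. The subdivision
vertex on an edge of $R_0[U]$ thus costs at least two, by
\eqref{eq:serve}. It follows that
\[
 n-t\geq n-|U|+|E(R_0[U])|.
\]
Deleting one end of each edge of $R_0[U]$ from $U$ leaves an independent
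set of size at least $t$.

\emph{Case $j=2$.}
Let $R_0$ be an instance of Proposition~\ref{pro:sources}(d), with order
divisible by three. Obtain $R$ by subdividing each edge three times, and
put $k:=2n/3$.

We first check that $R$ has a partition into three-vertex paths if and
only if $R_0$ does. In such a partition of $R$, the numbers of subdivision
vertices of an edge $xy$ used by the paths through $x$ and $y$ are
$(0,0)$, $(1,2)$ or $(2,1)$. At each vertex of $R_0$ these numbers sum to
two. The edges with nonzero numbers therefore partition $V(R_0)$ into
three-vertex paths, whose centres are the vertices with sum $1+1$. The
same correspondence turns a partition of $R_0$ into one of $R$.

A partition of $R$ gives a splitting of cost $k$ by
Claim~\ref{clm:packing}. Conversely, an $H$-free $D$-splitting within
budget has $|U|\geq n/3$. By \eqref{eq:serve} and Claim~\ref{clm:served},
\[
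 \frac{2n}{3}\geq\sum_{y\in V(R)\setminus U}\cost(y)
 \geq\sum_{y\in V(R)\setminus U}\frac{1+p_y}{2}
 \geq\frac{n-|U|+2|U|}{2}.
\]
Hence $|U|=n/3$, and each of the other $2n/3$ vertices costs exactly one.
So no vertex serves twice. Each $x\in U$ forms a three-vertex path with
two of its servers, and these paths partition $V(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spiders}]
Use Lemma~\ref{lem:paths} for $d=2$, and Lemmas~\ref{lem:stars}
and~\ref{lem:legs} for $d\geq3$.
\end{proof}

\section{The forest dichotomy}\label{sec:forests}

One reduction handles all other forests, connected or not. It adapts the
mutually complete frames that Piecyk and Sandeep~\cite{PS} use for trees
with at least three branching vertices.

\begin{lemma}\label{lem:frames}
Let $H$ be a forest whose components have at least three vertices each.
If $H$ is not $S_{d,j}$ for any $d\geq2$ and $j\leq2$, then $H$ is hard.
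\end{lemma}

\begin{proof}
We choose distinct nonleaf vertices $p,q$ and edges $pa,qb$ with
$a,b\notin\{p,q\}$, as follows.
\begin{enumerate}
\item[(i)] If $H=S_{d,3}$ for some $d\geq3$, let $p,q$ be two of the
subdivision vertices, and let $a=b$ be the centre.
\item[(ii)] Otherwise, let $a,b$ be leaves with distinct neighbours $p,q$.
Such leaves exist: take them from different components or, if $H$ is
connected, at the ends of a longest path, recalling that $H$ is not a
star.
\end{enumerate}

Let $(R,k)$ be a \pname{Vertex Cover} instance with no isolated vertices
and girth greater than $h:=|V(H)|$. Orient $R$ arbitrarily. For each arc
$f=(x,y)$, take a copy of $H$ in which $x$ and $y$ represent $p$ and $q$,
and all other vertices are \emph{private} to $f$. Its vertex set is the
\emph{frame} $F_f$. Write $a_f,b_f$ for the private vertices representing
$a,b$. Finally, join every two vertices that lie in no common frame. Call
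the graph $G$ and output $(G,k)$. Each frame induces $H$, and the frames
form a hypergraph of girth greater than $h$.

In an $H$-free splitting of $G$, every frame contains a split vertex.
Replacing each split private vertex by an end of its arc gives a vertex
cover of $R$ whose size is at most the cost of the splitting.

Conversely, let $C$ be a vertex cover of size at most $k$. For each
$x\in C$, split off a \emph{new} vertex $x'$. It takes the edge $xa_f$ for
every arc $f$ leaving $x$, and the edge $xb_f$ for every arc $f$ entering
$x$. The other copy keeps the name $x$ and all remaining edges. This is an
exclusive splitting $G'$ of cost $|C|$. Call the vertices that are not new
\emph{old}. Two facts follow from the construction. Nonadjacent old
vertices lie in a common frame. Also, the neighbours of a new vertex are
private vertices of different frames, so they form a clique.

Suppose that $G'$ contains an induced copy $J$ of $H$, and let $W$ be its
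set of old vertices. As $J$ has no triangle and no isolated vertex, each
new vertex of $J$ is a leaf attached to a private vertex of $W$.

\begin{claim}\label{clm:oneframe}
The set $W$ is not contained in a frame.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that $W\subseteq F_f$, where $f=(x,y)$. Only $x'$ and $y'$ can be
new neighbours of private vertices of $F_f$. Thus $J$ lies in the subgraph
induced by the copies of the vertices of $F_f$. This subgraph has exactly
$|E(H)|$ edges and no isolated vertex, so $J$ is all of it. But it has
more than $h$ vertices, since $C$ contains $x$ or $y$.
\end{proof}

\begin{claim}\label{clm:star}
There are a vertex $c$ and a nonempty set $L$ contained in a frame such
that $\{c\}\cup L$ induces a star in $J$ with centre $c$ and leaf set $L$,
and one of the following holds:
\begin{enumerate}
\item $W=\{c\}\cup L$;
\item $W=\{c,z\}\cup L$, where $z\in V(R)$ is a leaf of $J$ that has both
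a neighbour and a non-neighbour in $L$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
Let $K$ be the complement of $J[W]$. By Observation~\ref{obs:confine},
each edge of $K$ lies in a unique frame, and each cycle of $K$ lies in one
frame. Consequently each clique of $K$ lies in one frame.

If $K$ is disconnected, put $Z:=\emptyset$. Otherwise, by
Claim~\ref{clm:oneframe}, two edges of $K$ with a common end $z$ lie in
different frames. Then $z\in V(R)$. No cycle of $K$ contains both edges,
so $z$ is a cut vertex of $K$. Put $Z:=\{z\}$.

In both cases $K-Z$ is disconnected, so $W\setminus Z$ has a partition
into two nonempty sets that are complete to each other in $J$. Since $J$
is a forest, both sets are independent and one is a singleton $\{c\}$.
The other set $L$ is a clique of $K$ and hence lies in a frame.

If $Z=\{z\}$, connectivity of $K$ implies that in $J$ the vertex $z$ is
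nonadjacent to $c$ and to some vertex of $L$. It has no new neighbour,
since it is not private. It has at most one neighbour in $L$, since $J$
has no $4$-cycle. As $z$ is not isolated, it is a leaf attached to $L$.
\end{proof}

Fix $f=(x,y)$ with $L\subseteq F_f$. Let $T$ be the set of vertices of $J$
that are distinct from and nonadjacent to $c$. Each is a leaf attached to
$L$. There are only three candidates: $z$, the vertex $x'$ attached to
$a_f$, and the vertex $y'$ attached to $b_f$. Every nonleaf vertex of $J$
is $c$ or has a neighbour in $T$.

In case (i) we have $a_f=b_f$, so $J$ has at most three nonleaf vertices.
This is impossible, because $S_{d,3}$ has four.

In case (ii), suppose first that the vertices of $T$ have distinct
neighbours. Then $J\cong S_{d,j}$ with $d=\deg_J(c)$ and $j=|T|\leq3$. If
$d=1$, then $J\cong P_3=S_{2,0}$. All these trees are excluded by the
hypothesis or belong to case (i).

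Since $a_f\neq b_f$, it remains that $z$ shares its neighbour with $x'$ or
$y'$. By symmetry, assume that $z$ and $x'$ are both attached to $a_f$.
The vertex $a$ is a leaf of $H$ and the edge $xa_f$ was given to $x'$, so
$a_f$ has no old neighbour in $F_f$. Hence $z\notin F_f$. Every
$u\in L\setminus\{a_f\}$ is nonadjacent to $z$, so it shares with $z$ a
frame other than $F_f$. Thus $u\in V(R)$ and $uz\in E(R)$. In particular
$u$ has no new neighbour and is a leaf of $J$. The only nonleaf vertices
of $J$ are therefore the adjacent vertices $c$ and $a_f$, which forces
$pq\in E(H)$. But then every edge of $R$ is an edge of $G'$. By
Claim~\ref{clm:star} the set $L\setminus\{a_f\}$ is nonempty, and any $u$
in it is now both adjacent and nonadjacent to $z$. This contradiction
shows that $G'$ is $H$-free.
\end{proof}

\begin{theorem}\label{thm:forests}
Every forest of maximum degree at least two is hard.
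\end{theorem}

\begin{proof}
By Lemma~\ref{lem:strip}, we may discard the components with at most two
vertices. What remains is hard by Theorem~\ref{thm:spiders} or
Lemma~\ref{lem:frames}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Observation~\ref{obs:poly} covers maximum degree at most one. Any other
$H$ is hard, by Corollary~\ref{cor:cycle} if it contains a cycle and by
Theorem~\ref{thm:forests} if it does not. Membership in NP was shown in
Section~\ref{sec:prelim}.
\end{proof}

\section*{Declaration of AI Use}

The new results and the text of this paper were produced by an AI system.
The proofs have not been refereed or formally verified.

\end{document}
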